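\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Proj{{\mathbb P}}
\newcommand\e{{\mathbf e}}
\newcommand\calE{{\mathcal E}}
\newcommand\calN{{\mathcal N}}
\newcommand\calO{{\mathcal O}}
\newcommand\calS{{\mathcal S}}
\newcommand\calU{{\mathcal U}}
\newcommand\calV{{\mathcal V}}
\newcommand\calW{{\mathcal W}}
\newcommand\orb{{\mathrm{orb}}}
\newcommand\trig{{\mathrm{trig}}}
\newcommand\res[1]{\langle #1\rangle}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Rel{Rel}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Trd{Trd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
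\numberwithin{equation}{section}

\begin{document}

\title{Trigonometric Degeneration\\ and\\
Centres of Elliptic Algebras at Points of Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Feigin--Odesskii algebra $Q_{n,k}(E,\tau)$ at a point
$\tau$ of finite order $N$ by degenerating $E$ to an orbifold nodal
curve. This gives its PI degree and the Hilbert series of its centre, and
shows that its Azumaya locus is the smooth locus of the centre. For $N$
prime to $n$ the centre is the coordinate ring of the variety
$\det f=\Nm c$, where $f$ is a map between two stable bundles on
$E/\Z\tau$ and $c$ is a theta function on $E$.
\end{abstract}

\section{Introduction}

The elliptic algebras $Q_{n,k}(E,\tau)$ of Feigin and Odesskii
\cite{OF89} are deformations of the polynomial ring in $n$ variables.
Their relations come from Belavin's $R$ matrix, and for $k=1$ they are the
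Sklyanin algebras. When $\tau\in E$ has finite order they resemble quantum
groups at a root of unity. As in that theory \cite{DKP}, the study of
representations begins with three questions. What is the centre? What is
the largest dimension of a simple module, i.e., the PI degree? At which
central characters is this dimension attained?

The answers are known for $n=3$ and $n=4$. The centres were found by
Artin, Schelter and Tate \cite{AST} and by Smith and Tate \cite{ST}. For
the Azumaya loci see Walton, Wang and Yakimov \cite{WWY} and the
references there. For $k=1$ and any $n$, Tate and Van den Bergh
\cite{TV} proved that the algebra is finite over its centre. Points of
finite order were also studied by Odesskii and Feigin \cite{OF95}, and
points of order two by De Laet \cite{DL}. For general $k$ the theorems of
Chirvasitu, Kanda and Smith \cite{CKS2} on the Hilbert series and the
Koszul property exclude the torsion points outside $E[n]$. We know of no
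proof determining the centre for $n\ge5$ and points of general order.

The aim of the present paper is to answer the three questions for all $n$
and $k$ when the order $N$ of $\tau$ is prime to $n$. Put
$\delta=\gcd(n,k+1)$. The PI degree is $N^{(n-\delta)/2}$. The centre has
$n$ generators of degree $N$, $\delta$ generators of degree $n/\delta$ and
$\delta$ relations, which we describe geometrically. The largest dimension
is attained exactly at its smooth points. For the other orders we obtain
the PI degree, the Hilbert series of the centre and the same criterion,
but not a presentation of the centre.

The idea is taken from Takebe's work on the twisted WZW model \cite{Tak}.
A bundle on $E$ twisted by two projectively commuting matrices
$\gamma,\beta$ degenerates to a bundle on an orbifold nodal curve. There
$\gamma$ is the monodromy at the node and $\beta$ glues the two branches.
Since $1-\Ad\beta$ is invertible on the Cartan subalgebra, the charges at
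the node are determined, and the degenerate problem splits into weight
spaces. We apply this degeneration to the quantum $R$ matrix. The limit is
a skew polynomial ring, whose centre is spanned by monomials, and we show
that the centre is flat along the whole degeneration.

Several other ideas are borrowed. The infinite product in \S\ref{sec:trig}
is a matrix form of the twist of Fr{\o}nsdal \cite{Fro} and of Jimbo,
Konno, Odake and Shiraishi \cite{JKOS}. Elliptic $R$ matrices arose as
connection matrices in \cite{FR}, and degenerations of elliptic algebras
were considered in \cite{Od}. The description of $R$ as a Szeg\H{o} kernel
follows Polishchuk \cite{Pol}. The $\delta$ Casimir elements and their
relation to vector bundles go back to Feigin and Odesskii
\cite{OF89,FO98}. The determinant identity in \S\ref{sec:centre2} is an
elliptic analogue of Tarasov's averaging of trigonometric $L$ operators
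\cite{Tar}.

The algebras are recalled in \S\ref{sec:review} and degenerated in
\S\ref{sec:trig}. Theorem~\ref{thm:general}, for arbitrary order, is
proved in \S\ref{sec:centre1}. Theorem~\ref{thm:centre}, the presentation
of the centre, is proved in \S\ref{sec:centre2}. In \S\ref{sec:example}
we locate the singular points and look at small $n$. Remaining problems
are collected in \S\ref{sec:summary}.

\subsection*{Notations}

\begin{itemize}
\item $n>k\ge1$: coprime integers. $\delta=\gcd(n,k+1)$, $r=n/\delta$.
\item $\res{i}\in\{0,\dots,n-1\}$: the residue of $i$ modulo $n$.
      The symbol $[i=j]$ is $1$ if $i\equiv j$ modulo $n$, and $0$
      otherwise.
\item $\e(z)=\exp(2\pi\sqrt{-1}z)$, $\Lambda=\Z+\Z\eta$ with
      $\operatorname{Im}\eta>0$, $E=\C/\Lambda$. $\theta$: the odd theta
      function of $\Lambda$.
\item $P$: the flip of two tensor factors. For an operator or a subspace
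      in $V^{\otimes2}$, the subscript $i$ places it in the factors
      $i,i+1$ of $V^{\otimes d}$.
\item $A_d$, $H_A(t)$: the part of degree $d$ and the Hilbert series of a
      graded space $A$.
\end{itemize}

\section{Review of elliptic algebras}
\label{sec:review}

A {\em Heisenberg pair} on an $n$-dimensional space $V$ is a pair of
invertible operators with $\gamma\beta=\e(k/n)\beta\gamma$, where $k$ is
prime to $n$. It acts irreducibly. After rescaling the operators, there is
a basis $x_i$ ($i\in\Z/n\Z$) with
\[
 \gamma x_i=\e(ki/n)x_i,\qquad \beta x_i=x_{i+1}.
\]
Let $a\notin\frac1n\Lambda$. There is a unique meromorphic function
$R(z)=R(z;a)$ with values in $\End V^{\otimes2}$ whose poles are simple
and lie in $\Lambda$, whose residue at $0$ is $1$, and which satisfies
\begin{equation}
\begin{split}
 R(z+1)&=(1\otimes\gamma)R(z)(\gamma^{-1}\otimes1),\\
 R(z+\eta)&=\e(a)(1\otimes\beta)R(z)(\beta^{-1}\otimes1).
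\end{split}
\label{period}
\end{equation}
Indeed, expand the first factor of $PR$ in the $n^2$ matrices
$I=\beta^i\gamma^j$. Write $\Ad\gamma(I)=\e(s)I$ and
$\Ad\beta(I)=\e(s')I$ with $0\le s,s'<1$, and put $a_I=a+s'-s\eta$. Each
coefficient is a meromorphic section of a non-trivial line bundle of
degree zero, so it is determined by its residue. We get
\begin{equation}
 PR(z;a)=\frac1n\sum_I\e(sz)
 \frac{\theta'(0)\theta(z-a_I)}{\theta(z)\theta(-a_I)}\,I\otimes I^{-1}.
\label{explicit}
\end{equation}
Thus $R$ commutes with $\gamma\otimes\gamma$ and $\beta\otimes\beta$. As a
function of $a$ it has simple poles on $\frac1n\Lambda$, and the polar
part of $RP$ at $a=0$ is $-1/(na)$.

\begin{definition}
Put $\Rel=\im R(na;a)$ and $Q(V,a)=T(V)/(\Rel)$. We write
$\Omega_d=\bigcap_i\Rel_i\subset V^{\otimes d}$.
\end{definition}

By the quasi-periodicity proved in \cite[\S2]{CKS2}, the operator
$R_\tau(z)$ of that paper is a constant multiple of
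$\prod_\alpha\theta_\alpha(-z)\cdot R(-nz;-\tau)$. Its image at $z=\tau$
defines $Q_{n,k}(E,\tau)$. Hence $Q(V,\tau)=Q_{n,k}(E,-\tau)$, and this is
isomorphic to $Q_{n,k}(E,\tau)$ by \cite{CKS1}. We write $Q=Q(V,\tau)$.
The operators $\gamma,\beta$ extend to automorphisms of $Q$.

For $n\tau=0$ the algebra $Q_{n,k}(E,\tau)$ is a twist of a polynomial
ring, and for $k=n-1$ it is a polynomial ring \cite{CKS1}. We leave the
first case aside. Up to isomorphism the algebra depends only on the pair
$(E,\tau)$, not on the basis of the lattice \cite{CKS3}. A torsion point
is a rational multiple of a primitive lattice vector, so we assume from
now on that
\begin{equation}
 \tau\in{\mathbb Q},\qquad
 \sigma:=n\tau\ \text{ has order } m\ge2 \text{ modulo }\Z.
\label{real}
\end{equation}

We shall use the following known results.
\begin{itemize}
\item[(A)] A quadratic algebra is Koszul if and only if, for every $d$,
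 the subspaces $\Rel_i\subset V^{\otimes d}$ generate a distributive
 lattice. Its global dimension is then the largest $d$ with
 $\Omega_d\ne0$ (Backelin; see \cite[Ch.~2]{PP}).
\item[(B)] A connected graded noetherian PI algebra of finite global
 dimension is a domain and a maximal order. In particular its centre is
 normal \cite{SZ}.
\item[(C)] A connected graded Cohen--Macaulay domain $Z$ of dimension $n$
 with $H_Z(1/t)=(-1)^nt^nH_Z(t)$ is Gorenstein, with canonical module
 $Z(-n)$ \cite{Sta}.
\item[(D)] Let $A$ be a finitely generated prime $\C$-algebra which is
 finite over its centre. The dimension of a simple $A$-module is at most
 the PI degree. Equality holds exactly over the Azumaya locus, each point
 of which carries one simple module \cite{BG}.
\item[(E)] A simple vector bundle on an elliptic curve is stable. A stable
 bundle is determined by its rank and determinant (Atiyah \cite{Ati}).
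\end{itemize}

\section{Trigonometric degeneration}
\label{sec:trig}

In this section we put $Q$ into a family over a disc whose central fibre
is a skew polynomial ring. Set
\[
 p=\e(\eta/n),\quad q=\e(\tau),\quad h=\e(\tau/2),\quad v=h^n,\quad
 u=\e(z/n).
\]
Then $v^2$ is a primitive $m$-th root of unity. Define
\begin{equation}
\begin{split}
 \rho(u)\,x_i\otimes x_i&=(v-v^{-1}u^n)\,x_i\otimes x_i,\\
 \rho(u)\,x_i\otimes x_j&=(1-u^n)\,x_j\otimes x_i
   +(v-v^{-1})u^{\res{k(j-i)}}x_i\otimes x_j\quad(i\ne j).
\end{split}
\label{rho}
\end{equation}
This is Jimbo's $R$ matrix \cite{Jim} in the principal gradation, with the
basis ordered by $\res{ki}$. It commutes with $\gamma\otimes\gamma$ and
$\beta\otimes\beta$, and
\begin{gather}
 \rho_1(u)\rho_2(uu')\rho_1(u')=\rho_2(u')\rho_1(uu')\rho_2(u),
\label{ybe}\\
 \rho(u)\rho(1/u)=(v-v^{-1}u^n)(v-v^{-1}u^{-n}),
\label{unitarity}\\
 \rho(\e(1/n)u)=(1\otimes\gamma)\rho(u)(\gamma^{-1}\otimes1).
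\label{orbifold}
\end{gather}
The last equation says that $\rho$ lives on the orbifold
$\Proj^1/(\Z/n\Z)$. The algebra $Q^\orb=T(V)/(\im\rho(q))$ is a skew
polynomial ring. Writing $y_i$ for its generators, we have
\begin{equation}
 y_jy_i=v^{-1}q^{\res{k(j-i)}}y_iy_j\qquad(i\ne j).
\label{Qorb}
\end{equation}

At the node, $K=P\rho(0)$ multiplies $x_i\otimes x_j$ by $v^{[i=j]}$. To
glue by $\beta$ we need a diagonal operator $C$ with
\begin{equation}
 h^{-1}(\beta^{-1}\otimes1)KC=C(\beta^{-1}\otimes1).
\label{charge}
\end{equation}
This is the multiplicative form of inverting $1-\Ad\beta$ in \cite{Tak}.
We take the solution $C\,x_i\otimes x_j=h^{\res{i-j}}x_i\otimes x_j$.

Attach parameters $\zeta_1,\dots,\zeta_d$ to the factors of
$V^{\otimes d}$ and put $u_i=\zeta_i/\zeta_{i+1}$. Let $d=a+b$. Carry the
first $a$ factors across the last $b$ by the $ab$ operators
$\rho(\zeta_i/\zeta_j)$, $i\le a<j$, and then restore the order by the
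flip of the two blocks. Call the result $\rho_{a,b}$. It is a polynomial
in the $u_i$, of which we display only $u_a$. Let $K_{a,b}$ and $C_{a,b}$
be the products of $K$ and of $C$ over the same pairs $(i,j)$, and put
$\beta_{[a]}=\beta^{\otimes a}\otimes1$. We have $\rho_{a,b}(0)=K_{a,b}$,
and \eqref{charge} gives $(h^{-ab}\beta_{[a]}^{-1}K_{a,b})^n=1$. Hence
\begin{equation}
 J_{a,b}=\lim_{l\to\infty}\
 \prod_{s=1}^{nl}\bigl(h^{-ab}\beta_{[a]}^{-1}\rho_{a,b}(p^su_a)\bigr)
 \cdot C_{a,b}
\label{Jab}
\end{equation}
converges locally uniformly for $|p|<1$, where $s$ increases from left to
right. It equals $C_{a,b}$ at $p=0$. Since $|v|=1$, \eqref{unitarity}
shows that it is invertible when all $|u_i|=1$.

\begin{theorem}
\label{thm:twist}
There are $\End V^{\otimes d}$-valued functions $J_d(\zeta)$, entire in
$u_1,\dots,u_{d-1}$ and holomorphic for $|p|<1$, such that $J_1=1$ and
\begin{gather}
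 J_{a+b}=J_{a,b}\,(J_a\otimes J_b),
\label{factor}\\
 \rho_i(u_i)J_d(\zeta)=\epsilon(u_i)\,J_d(s_i\zeta)\,R_i(z;\tau)
 \qquad(u_i=\e(z/n),\ p\ne0).
\label{exchange}
\end{gather}
Here $s_i$ exchanges $\zeta_i$ and $\zeta_{i+1}$, and the scalar
$\epsilon(u)$ is finite and non-zero for $|u|=1$, $u^n\ne1$. The operator
$J_d$ is invertible when all $|u_i|=1$.
\end{theorem}

\begin{proof}
On entire functions $\Phi$ of $u_1,\dots,u_{d-1}$ define
\[
 (\calE_a\Phi)(u_a)=
 h^{-ab}\beta_{[a]}^{-1}\rho_{a,b}(pu_a)\Phi(pu_a)\beta_{[a]}.
\]
These operators commute. Indeed, for $a<a'$ divide the factors into three
blocks $X,Y,W$ at $a$ and $a'$, and mark each multiplication of the
parameters of a block by $p$ with a prime. The left factors in
$\calE_a\calE_{a'}$ and in $\calE_{a'}\calE_a$ are the same power of $h$
times $\beta_{[a]}^{-1}\rho_{X',W}\beta_{[a']}^{-1}$, followed respectively
by
\[
 \rho_{X'',Y'}\rho_{X'',W}\rho_{Y',W}
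 \quad\text{and}\quad
 \rho_{Y',W}\rho_{X'',W}\rho_{X'',Y'}.
\]
These agree by \eqref{ybe}. By \eqref{Jab}, $\calE_a^{nl}\Phi$ tends to
\[
 \Pi_a\Phi=J_{a,b}C_{a,b}^{-1}\,\Phi|_{u_a=0}.
\]
Hence all $\Pi_a$ and $\calE_a$ commute, and a common fixed point of the
$\calE_a$ is determined by its value at the origin. Let $C^{(d)}$ be the
product of $C$ over all pairs $i<j$. By \eqref{charge},
$\calE_aC^{(d)}=C^{(d)}$ on $u_a=0$, so $\calE_a$ fixes $\Pi_aC^{(d)}$.
Therefore $J_d:=\Pi_1\cdots\Pi_{d-1}C^{(d)}$ is the common fixed point
with value $C^{(d)}$ at the origin. It commutes with $\beta^{\otimes d}$
and $\gamma^{\otimes d}$.

On $u_a=0$, each crossing between the first $a$ and the last $b$ factors
becomes $K$, and $C_{a,b}$ commutes with the crossings inside either
block. By \eqref{charge}, the function $C_{a,b}(J_a\otimes J_b)$ on this
hyperplane is thus fixed by $\calE_{a'}$ for all $a'\ne a$. Comparing
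values at the origin, we see that it equals $J_d|_{u_a=0}$. Now
$J_d=\Pi_aJ_d$ gives \eqref{factor}, and invertibility follows.

Put $R'(u)=J_2(1/u)^{-1}\rho(u)J_2(u)$. By \eqref{orbifold} and
\eqref{Jab}, the substitution $u\mapsto\e(1/n)u$ conjugates $J_2$ by
$1\otimes\gamma^{-1}$, or equivalently by $\gamma\otimes1$. So $R'$ also
satisfies \eqref{orbifold}. Apply the equation
\[
 J_2(u)=h^{-1}(\beta^{-1}\otimes1)P\rho(pu)J_2(pu)(\beta\otimes1)
\]
at $u$ and at $1/(pu)$, and use \eqref{unitarity}. This yields
\[
 R'(pu)=\frac{-qu^{-n}}{(1-v^2u^{-n})(1-v^{-2}u^{-n})}
 (1\otimes\beta)R'(u)(\beta^{-1}\otimes1).
\]
Set
\begin{align*}
 \psi(u)&=\prod_{s\ge1}(1-v^2p^{ns}u^{-n})(1-v^{-2}p^{ns}u^{-n}),\\
 \vartheta(u)&=\prod_{s\ge0}(1-p^{ns}u^n)(1-p^{n(s+1)}u^{-n}).
\end{align*}
Inverting the factors of $J_2(1/u)$ by \eqref{unitarity}, we see that
$\psi R'$ is holomorphic on $\C^\times$. Since
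$\vartheta(pu)=-u^{-n}\vartheta(u)$, the function $\psi R'/\vartheta$
satisfies \eqref{period} with $a=\tau$. Its poles are simple and lie in
$\Lambda$. Its residue at $z=0$ is a non-zero scalar, because
$R'(1)=v-v^{-1}$. It is therefore a constant multiple of $R$, which proves
\eqref{exchange} for $d=2$.

In general, \eqref{factor} gives
\[
 J_d=J_{i-1,d-i+1}\bigl(J_{i-1}\otimes
 J_{2,d-i-1}(J_2\otimes J_{d-i-1})\bigr),
\]
where factors with a zero index are omitted. The positions $i,i+1$ lie in
the same block of each of the two factors $J_{a,b}$. By \eqref{ybe},
$\rho_i(u_i)$ passes through these factors and changes $\zeta$ to
$s_i\zeta$. This reduces \eqref{exchange} to $d=2$.
\end{proof}

Take $s_i\zeta=(1,q,\dots,q^{d-1})$ in \eqref{exchange}. We find that
$J_d(1,q,\dots,q^{d-1})$ carries $\Rel_i$ onto $\im\rho_i(q)$ for all $i$
at once. By (A), $Q$ is Koszul of global dimension $n$. Moreover
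$H_Q(t)=(1-t)^{-n}$ and $\dim\Omega_n=1$.

We use these maps to identify $Q_d$ with $Q^\orb_d$. By \eqref{factor},
the product $Q_a\otimes Q_b\to Q_{a+b}$ becomes $J_{a,b}$ followed by the
product of $Q^\orb$. Thus we have a holomorphic family of algebras $Q(p)$,
$|p|<1$, on a fixed graded space. By \eqref{Qorb} and the formula for $C$,
its central fibre $Q^\trig=Q(0)$ is the skew polynomial ring
\begin{equation}
 x_jx_i=q^{B(j-i)}x_ix_j,\qquad B(s)=\res{s}-\res{-ks}.
\label{Qtrig}
\end{equation}

Let $z_i\in Q_m$ correspond to $y_i^m$, and let $F$ be the span of the
$z_i$. In $Q^\trig$ we have $z_i=x_i^m$. Put
\[
 R_{(d)}(z)=R_d(z-(d-1)\sigma)\cdots R_2(z-\sigma)R_1(z).
\]
By \eqref{ybe} and \eqref{exchange}, $R$ satisfies the Yang--Baxter
equation. Hence $R_{(d)}$ maps $\Rel_{i+1}$ into $\Rel_i$, and induces
maps $V\otimes Q_d\to Q_d\otimes V$ and
$V\otimes\Omega_d\to\Omega_d\otimes V$. They are invertible for general
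$z$. Since $R(-\sigma)R(\sigma)=0$, the operator $R_{(m-1)}(-\sigma)$
induces a map $\partial:Q_m\to Q_{m-1}\otimes V$.

\begin{lemma}
\label{lem:F}
(i) In every $Q(p)$ we have $x_jz_i=q^{m(k+1)(j-i)}z_ix_j$. The $z_i$
generate a skew polynomial ring, over which $Q(p)$ is free. A basis is
given by the monomials in the $y_i$ with all exponents less than $m$.

(ii) $F=\ker\partial$.

(iii) If $q^m=1$, then $R_{(m)}(z)$ acts on $V\otimes F$ as a scalar
multiple of the flip.
\end{lemma}

\begin{proof}
We first show that, in $Q^\orb_m\otimes V$,
\begin{equation}
 \rho_m(uq^{1-m})\cdots\rho_1(u)\,(x_j\otimes y_i^m)
 =v^{m[i=j]}(1-u^{nm})\,y_i^m\otimes x_j.
\label{scalar}
\end{equation}
Put $a_s=1-u^nv^{-2s}$. Then $a_0\cdots a_{m-1}=1-u^{nm}$ and $a_m=a_0$,
so the case $i=j$ is clear. Let $i\ne j$. The term in which $x_j$ passes
all $m$ factors is the right hand side. By \eqref{rho} and \eqref{Qorb},
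the term in which it stops at the $l$-th step is
\[
 u^{\res{k(i-j)}-n}v^m\,a_0\cdots a_m\,
 (a_{l-1}^{-1}-a_l^{-1})\ y_jy_i^{m-1}\otimes x_i.
\]
The sum over $l=1,\dots,m$ vanishes, which proves \eqref{scalar}. By
\eqref{unitarity}, the opposite crossing is given by the same formula with
$1/u$ in place of $u$.

Thus $\rho_{m,d}$ and $\rho_{d,m}$ act as scalar multiples of $K_{m,d}$
and $K_{d,m}$ when the block of length $m$ carries an element of $F$. If
all parameters are powers of $q$, then $J_{m,d}$ and $J_{d,m}$ act there
as $\phi^dC_{m,d}$ and $\phi^dC_{d,m}$, where
$\phi=\prod_{s\ge1}(1-p^{snm})\ne0$. So left and right multiplication by
$z_i$ on $Q(p)_d$ are $\phi^d$ times what they are in $Q^\trig$. Since
$B(s)\equiv(k+1)s$ modulo $n$, this gives (i).

For general real $z$, the same computation and \eqref{exchange} show that
$R_{(m)}(z)$ sends $x_j\otimes z_i$ to $z_i\otimes x_j$ multiplied by a
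common scalar and by $h^{m\res{j-i}}v^{m[i=j]}h^{-m\res{i-j}}$. The last
number is $h^{mn}$ if $q^m=1$. Analytic continuation gives (iii).

For (ii) we may replace $\partial$ by
$\rho_{m-1}(q^{1-m})\cdots\rho_1(q^{-1})$, again by \eqref{exchange}. This
operator preserves multidegree, so its kernel is spanned by monomials. It
kills $y_i^m$, since $v-v^{-1}v^{2-2m}=0$. Any other monomial is a
multiple of $y_i^lw$, where $0<l<m$ and $w$ does not contain $y_i$. The
component of its image in $Q^\orb_{m-1}\otimes x_i$ is
\[
 \prod_{s=1}^{l-1}(v-v^{-1-2s})\prod_{s=l}^{m-1}(1-v^{-2s})\
 y_i^{l-1}w\otimes x_i,
\]
which is not zero.
\end{proof}

In particular $Q(p)$ is a finite free module over the central polynomial
ring $\C[z_0^n,\dots,z_{n-1}^n]$. By (B) it is a domain with normal
centre.

\section{Centre (1)}
\label{sec:centre1}

Here we obtain the results which need no further condition on the order
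$N$ of $\tau$. We have $m=N/\gcd(N,n)$. Put
\[
 \nu=\gcd(N,n)/\gcd(N,\delta).
\]
Let $Z$ be the centre of $Q$. Since $q^{m(k+1)}$ has order $\nu$,
Lemma~\ref{lem:F} (i) shows that $\prod z_i^{\mu_i}$ is central if and
only if $\sum\mu_i\equiv\sum i\mu_i\equiv0$ modulo $\nu$. Let $Z^F$ be the
span of these monomials.

\begin{theorem}
\label{thm:general}
Let $\tau\in E$ have finite order $N$ not dividing $n$.

(i) $Z$ is a normal Gorenstein domain, and
\[
 H_Z(t)=H_{Z^F}(t)\left(\frac{1-t^{rm}}{1-t^r}\right)^{\delta}.
\]

(ii) The PI degree of $Q$ is $\nu\,m^{(n-\delta)/2}$.

(iii) The Azumaya locus of $Q$ is the smooth locus of $\Spec Z$.
\end{theorem}

By (D), the simple modules of dimension $\nu m^{(n-\delta)/2}$ are
therefore in bijection with the smooth points of $\Spec Z$, and all other
simple modules are smaller.

\begin{proof}
We show that $H_Z$ does not depend on $p$, and then compute it at $p=0$.

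The space $Z_d$ is the kernel of the map $Q_d\to\Hom(V,Q_{d+1})$ given by
commutators. This map is holomorphic in $p$, so $\dim Z_d$ is upper
semicontinuous.

By Lemma~\ref{lem:F} (i), $Q(p)$ has a homogeneous basis $b_i$ over
$A=\C[z_0^n,\dots,z_{n-1}^n]$ with structure constants holomorphic in $p$.
Let $\Tr$ be the regular trace over $A$. For each $p$, the algebra
$Q\otimes_A\operatorname{Frac}A$ is a division algebra of characteristic
zero. Hence $\Delta=\det(\Tr(b_ib_j))$ is a non-zero homogeneous element
of $A$ for each $p$. Let $b_i^*$ be the dual basis and put
\[
 \pi(x)=\sum_ib_i\,x\,b_i^*.
\]
Splitting the division algebra, one finds $\pi=\Trd/\ell$, where $\Trd$ is
the reduced trace and $\ell$ is the PI degree. As $Z$ is normal,
$\Trd(Q)\subset Z$, and so $\pi(Q_d)=Z_d$. Thus $\dim Z_d$ is the rank of
\[
 \Delta\pi:Q_d\to Q_{d+\deg\Delta}.
\]
This map is holomorphic in $p$ by Cramer's rule. Hence $\dim Z_d$ is also
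lower semicontinuous, and it is constant on the disc.

The centre of $Q^\trig$ is spanned by the monomials $x^\mu$ such that
\begin{equation}
 S(j):=\sum_iB(j-i)\mu_i\equiv0\pmod N\qquad\text{for all }j.
\label{central}
\end{equation}
The map $s\mapsto-ks$ permutes each class modulo $\delta$ in $\Z/n\Z$.
Hence the $\delta$ monomials $c_a^\trig=\prod_{i\equiv a\ (\delta)}x_i$,
of degree $r$, are central. Conversely, let $kk'\equiv1$ modulo $n$. We
have
\[
 \res{s}-\res{s-1}=1-n[s=0]=\res{-ks}-\res{-k(s+k')},
\]
and therefore
\[
 S(j)-S(j-1)-S(j+k')+S(j+k'-1)=n(\mu_{j+k'}-\mu_{j-1}).
\]
Since $\gcd(k'+1,n)=\delta$, condition \eqref{central} forces $\mu_i$
modulo $m$ to depend only on $i$ modulo $\delta$. Up to a scalar, a
central monomial is thus uniquely a product of a monomial in $Z^F$ and
$\prod_a(c_a^\trig)^{l_a}$ with $0\le l_a<m$. This gives the Hilbert
series in (i). The exponents occurring in $Z^F$ span a sublattice of index
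$\nu^2$ in $\Z^n$. Hence
\[
 \ell^2=\lim_{t\to1}H_Q(t)/H_Z(t)=\nu^2m^{n-\delta},
\]
which is (ii).

The ring $Z=\pi(Q)$ is a direct summand of the free $A$-module $Q$, so it
is Cohen--Macaulay. The polynomial $(1-t^N)^nH_Z(t)$ counts the solutions
of \eqref{central} with $0\le\mu_i<N$. Since $(1,\dots,1)$ is a solution,
this set is stable under $\mu_i\mapsto N-1-\mu_i$. Thus
$H_Z(1/t)=(-1)^nt^nH_Z(t)$, and (C) completes (i).

Now $Q$ is a maximal Cohen--Macaulay $Z$-module. By duality,
$\Hom_Z(Q,Z)$ has Hilbert series $(-1)^nt^{-n}H_Q(1/t)=H_Q(t)$. The
injective graded map
\begin{equation}
 Q\to\Hom_Z(Q,Z),\qquad x\mapsto\Trd(x\,\cdot\,),
\label{unimodular}
\end{equation}
is therefore bijective. If $\mathfrak m$ is a smooth point, then
$Q_{\mathfrak m}$ is free over $Z_{\mathfrak m}$. By \eqref{unimodular}
the regular trace form of $Q/\mathfrak mQ$ is non-degenerate, so this
algebra is semisimple and $Q_{\mathfrak m}$ is Azumaya. Conversely, if
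$Q_{\mathfrak m}$ is Azumaya, it is free over $Z_{\mathfrak m}$. A finite
projective resolution of $Q/\mathfrak mQ$ over $Q_{\mathfrak m}$ is then
also one over $Z_{\mathfrak m}$, and $Z_{\mathfrak m}$ is regular.
\end{proof}

\section{Centre (2)}
\label{sec:centre2}

We now find generators and relations. In this section $N>1$ is prime to
$n$. We also exclude the commutative case $k=n-1$, so that $r\ge2$. Then
$m=N$, the space $F$ is central, and
\begin{equation}
 H_Z(t)=\frac1{(1-t^N)^n}\left(\frac{1-t^{rN}}{1-t^r}\right)^\delta.
\label{HZ}
\end{equation}
In particular $Z_N=F$. The quotient $E'=E/\Z\tau$ is $\C/\Lambda'$, where
$\Lambda'=\Lambda+\Z\sigma=\frac1N\Z+\Z\eta$. Fix an integer $j_0$ with
$j_0(k+1)/\delta\equiv1$ modulo $r$.

\begin{theorem}
\label{thm:centre}
Let $\calU$ and $\calW$ be stable bundles of rank $r$ on $E'$, of degrees
$-j_0$ and $\delta-j_0$. Let $\calN$ be a line bundle of degree $\delta$
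on $E$ whose norm to $E'$ is $\det\calW\otimes\det\calU^{-1}$. Then
\[
 \Spec Z\cong
 \{(f,c)\in\Hom(\calU,\calW)\times H^0(E,\calN)\mid \det f=\Nm c\}
\]
as schemes. The $n$ coordinates of $f$ have degree $N$, and the $\delta$
coordinates of $c$ have degree $r$.
\end{theorem}

The equation takes place in a space of dimension $\delta$, so $Z$ is a
complete intersection. By (E), any two choices of $(\calU,\calW,\calN)$
differ by a translation and by tensoring $\calU$ and $\calW$ with one line
bundle. It is enough to treat one choice.

\begin{proof}
We arrange the generators of $Q$ into an $r\times r$ matrix $L(\xi)$. Its
quantum determinant gives $c$, and its $N$-th fused power gives $f$. After
comparing their zeros we obtain a map of rings, which is bijective by
\eqref{HZ}.

\begin{lemma}
\label{lem:L}
There are $r$-dimensional spaces $U$, $W$ with Heisenberg pairs,
\[
 \gamma_U\beta_U=\e(j_0/r)\beta_U\gamma_U,\qquad
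 \gamma_W\beta_W=\e((j_0-\delta)/r)\beta_W\gamma_W,
\]
and a non-zero entire function $L(\xi)\in\Hom(U,W)\otimes V$ of period $r$
with the following properties.

(i) $L(\xi+1)=\gamma_WL(\xi)\gamma_U^{-1}$ and
$L(\xi+\eta)=\e(-\delta\xi/r)\beta_WL(\xi)\beta_U^{-1}$.

(ii) The operators $\gamma$ and $\beta$ on $V$ send $L(\xi)$ to
$L(\xi+1/\delta)\bar\gamma$ and $\e(\xi/r)L(\xi+\eta/\delta)\bar\beta$,
where $\bar\gamma$, $\bar\beta$ are powers of $\gamma_U$, $\beta_U$.

(iii) Let $R^U$, $R^W$ be the $R$ matrices of $U$, $W$ with parameter
$\delta\tau$. In $\Hom(U^{\otimes2},W^{\otimes2})\otimes Q_2$ we have
\begin{equation}
 R^W(\xi'-\xi)\,L(\xi')L(\xi)=L(\xi)L(\xi')\,R^U(\xi'-\xi).
\label{RLL}
\end{equation}
Here the $i$-th factor of a product of $L$'s acts on the $i$-th tensor
factor.
\end{lemma}

\begin{proof}
Take a Heisenberg pair on $U=\C^r$ with
$\bar\gamma\bar\beta=\e((k+1)/n)\bar\beta\bar\gamma$ and
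$\bar\gamma^r=\bar\beta^r=1$. Let $\bar R(z;b)$ be its $R$ matrix. Put
$\gamma_U=\bar\gamma^{j_0}$ and $\beta_U=\bar\beta^{j_0}$. The uniqueness
in \eqref{period} gives
\begin{equation}
\begin{split}
 \bar R(z;b+1/r)&=(1\otimes\gamma_U)\bar R(z;b)(1\otimes\gamma_U^{-1}),\\
 \bar R(z;b+\eta/r)&=\e(z/r)(1\otimes\beta_U)\bar R(z;b)
                     (1\otimes\beta_U^{-1}).
\end{split}
\label{shift-b}
\end{equation}
Regard $\bar R(\sigma;b)P$ as a function of $rb$. By \eqref{explicit},
\eqref{shift-b} and uniqueness again,
\begin{equation}
 \bar R(\sigma;b)P=-R^U(rb).
\label{dual}
\end{equation}

Let $\calS$ be the space of entire functions $s(z)\in\Hom(U,V)$ with
\[
 s(z+1)=\gamma s(z)\bar\gamma^{-1},\qquad
 s(z+\eta)=\e(-z/n)\beta s(z)\bar\beta^{-1}.
\]
Their Fourier expansions are
\begin{equation}
 s(z)=\sum_{l\in\Z}p^{l(l-1)/2}\e(lz/n)\,\beta^{-l}s_0\bar\beta^{\,l},
 \qquad \gamma s_0=s_0\bar\gamma,
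\label{fourier}
\end{equation}
so $\dim\calS=r$. The formulae
\[
 (M_1s)(z)=s(z+\delta)\gamma_U,\qquad
 (M_2s)(z)=\e(z/r)s(z+\delta\eta)\beta_U
\]
define operators on $\calS$ with $M_1M_2=\e((\delta-j_0)/r)M_2M_1$. The
number $\delta-j_0$ is prime to $r$, because
$(\delta-j_0)(k+1)/\delta\equiv k$. Put $W=\calS^*$, and let $\gamma_W$,
$\beta_W$ be the transposes of $M_1$, $M_2$. Define $L$ by requiring that
its contraction with $s\in\calS$ be $s(\delta\xi)$. Then $L$ has period
$r$, and (i) and (ii) hold.

For $s,s'\in\calS$ and $w,w'\in\C$ put $b=\tau+(w'-w)/n$ and
\begin{align*}
 G(z,z')={}&R(z-z';\tau)\bigl(s(z+w)\otimes s'(z'+w')\bigr)P\\
 &-\bigl(s(z'+w)\otimes s'(z+w')\bigr)\bar R(z-z';b)P.
\end{align*}
By \eqref{period} both terms transform as an element of $\calS$ evaluated
at $z'+w'+\sigma$ in the first factor, and as one evaluated at
$z+w-\sigma$ in the second. Their residues at $z=z'$ cancel. Hence
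\begin{equation}
 G(z,z')=\sum t(z'+w'+\sigma)\otimes t'(z+w-\sigma)
\label{three-term}
\end{equation}
for a unique $\sum t\otimes t'\in\calS\otimes\calS$. It depends on $w,w'$
only through $b$, and we write it as $T(rb)(s\otimes s')$.

By \eqref{explicit}, $T(\xi)$ has only simple poles, lying in $\Lambda$,
with residue $1$ at $\xi=0$. Replace $w'$ by $w'+\delta$ and by
$w'+\delta\eta$ in \eqref{three-term}, and use \eqref{shift-b}. We obtain
\begin{align*}
 (M_1\otimes1)T(\xi+1)&=T(\xi)(1\otimes M_1),\\
 (M_2\otimes1)T(\xi+\eta)&=\e(\delta\tau)T(\xi)(1\otimes M_2).
\end{align*}
So the transpose of $T$ is $R^W$. Finally put $z-z'=\sigma$,
$\delta\xi=z'+w$ and $\delta\xi'=z+w'$, so that $rb=\xi'-\xi$. The first
term of $G$ now takes values in $\Rel$. By \eqref{dual}, the image of
\eqref{three-term} in $Q_2$ is \eqref{RLL}.
\end{proof}

Since $r\cdot\delta\tau=\sigma$, the results of \S\ref{sec:trig} apply to
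$Q^U=Q(U,\delta\tau)$ and $Q^W=Q(W,\delta\tau)$, with the same $\sigma$
and with $m=N$. We mark their objects with $U$ and $W$. Put
\[
 L^{(d)}(\xi)=L(\xi)L(\xi+\sigma)\cdots L(\xi+(d-1)\sigma).
\]
By \eqref{RLL} it maps $\Rel^U_i$ into $\Rel^W_i\otimes Q_d$, and
\begin{equation}
 R^W_{(d)}(\xi'-\xi)\,L(\xi')L^{(d)}(\xi)
 =L^{(d)}(\xi)L(\xi')\,R^U_{(d)}(\xi'-\xi).
\label{fused}
\end{equation}
Choose generators $w_U$, $w_W$ of the lines $\Omega^U_r$, $\Omega^W_r$.
Define the quantum determinant $c(\xi)\in Q_r$ by
\begin{equation}
 L^{(r)}(\xi)w_U=w_W\otimes c(\xi).
\label{qdet}
\end{equation}
By Lemma~\ref{lem:L} (i) it is a theta function of order $\delta$ for
$\Lambda$. Next, $L^{(N)}(\xi)$ induces a map $Q^U_N\to Q^W_N\otimes Q_N$.
By \eqref{fused} it sends $\ker\partial$ into $\ker\partial\otimes Q_N$.
By Lemma~\ref{lem:F} (ii) it restricts to an $r\times r$ matrix
\[
 L^F(\xi):F^U\to F^W\otimes Q_N.
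\]

\begin{lemma}
\label{lem:central}
The elements $c(\xi)$ are central. The entries of the matrices $L^F(\xi)$,
$\xi\in\C$, span $F$. Moreover $L^F(\xi+\sigma)=L^F(\xi)$.
\end{lemma}

\begin{proof}
The map $R^U_{(r)}:U\otimes\Omega^U_r\to\Omega^U_r\otimes U$ commutes with
the Heisenberg pair. By Schur's lemma it is a multiple of the flip. So is
$R^U_{(N)}$ on $U\otimes F^U$, by Lemma~\ref{lem:F} (iii). The same holds
for $W$. Let $y\ne0$ be $c(\xi)$ or an entry of $L^F(\xi)$. Then
\eqref{fused} gives
\[
 yL(\xi')=\lambda(\xi')L(\xi')y
\]
with a meromorphic scalar $\lambda$. As $Q$ is a domain, non-zero vectors
$x\in V$ with $yx=\lambda xy$ for distinct values of $\lambda$ are
linearly independent. Hence $\lambda$ is constant. The entries of $L$ span
$V$, by Lemma~\ref{lem:L} (ii) and irreducibility. So $yx=\lambda xy$ for
all $x\in V$. By \eqref{HZ} there are non-zero central elements of degrees
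$N$ and $r$. Therefore $\lambda^N=\lambda^r=1$, so $\lambda=1$ and $y$ is
central. In particular the entries of $L^F$ lie in $Z_N=F$.

Suppose that $L^F=0$ identically. For large $d$ we have
$Q^U_d=F^UQ^U_{d-N}$, so $L^{(d)}$ vanishes on $Q^U_d$. But $Q^W\otimes Q$
is a domain by (B), and for general $\xi$ and $g\in U$ the element
$L^{(d)}(\xi)g^d$ is a product of the non-zero elements
$L(\xi+i\sigma)g$. This is a contradiction. The span of the entries of
$L^F$ is thus non-zero. It is stable under $\gamma$ and $\beta$ by
Lemma~\ref{lem:L} (ii). These act on $F$ with commutator $\e(kN/n)$, hence
irreducibly, and the span is $F$.

Finally, apply $L^{(N+1)}(\xi)$ to the relation $yg=gy$ in $Q^U$, where
$y\in F^U$ and $g\in U$. Since $N\sigma\in r\Z$, we get
\[
 L^F(\xi)y\cdot L(\xi)g=L(\xi)g\cdot L^F(\xi+\sigma)y
\]
in the domain $Q^W\otimes Q$. The subspace $F^W\otimes F$ is central
there, so we may cancel $L(\xi)g$.
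\end{proof}

Choose integers $a,b$ with $1/N=a+b\sigma$. Then $aN\equiv1$ modulo $r$,
and
\begin{equation}
\begin{split}
 L^F(\xi+1/N)&=\gamma_W^aL^F(\xi)\gamma_U^{-a},\\
 L^F(\xi+\eta)&=\chi\,\e(-N\delta\xi/r)\beta_WL^F(\xi)\beta_U^{-1}
\end{split}
\label{LF}
\end{equation}
for a constant $\chi\ne0$. Define bundles on $E'$ with fibres $F^U$ and
$F^W$ by the following multipliers for the periods $1/N$ and $\eta$:
\[
 \calU:\ \gamma_U^a,\ \ \e(j_0N\xi/r)\beta_U;\qquad
 \calW:\ \gamma_W^a,\ \ \chi\,\e((j_0-\delta)N\xi/r)\beta_W.
\]
Their degrees are $-j_0$ and $\delta-j_0$. An endomorphism of either
bundle is periodic for $r\Lambda'$, hence constant, and it commutes with a
Heisenberg pair. So both bundles are simple, and stable by (E). The
Riemann--Roch theorem gives $\dim\Hom(\calU,\calW)=r\delta=n$. By
\eqref{LF}, evaluating the entries of $L^F$ defines a map
$F^*\to\Hom(\calU,\calW)$. It is injective by Lemma~\ref{lem:central}.
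Hence
\begin{equation}
 \Spec\C[F]=\Hom(\calU,\calW),
\label{SpecF}
\end{equation}
and $L^F$ is the universal homomorphism.

\begin{lemma}
\label{lem:simple}
For general $f\in\Hom(\calU,\calW)$, the section $\det f$ has $\delta$
simple zeros on $E'$.
\end{lemma}

\begin{proof}
Consider chains $\calV_0\subset\dots\subset\calV_\delta$ of bundles of
rank $r$ on $E'$ with $\deg\calV_i=i-j_0$. They form a tower of projective
bundles over the product of $E'^{\delta}$ and the stack of bundles
$\calV_\delta$, so their stack is irreducible. Each of the following
conditions is open and non-empty: $\calV_0$ is stable; $\calV_\delta$ is
stable; the $\delta$ points of modification are distinct. Choose a chain
which satisfies all three. Since $\deg\calV_0\ne\deg\calV_\delta$, a
translation and a twist by a line bundle of degree zero can give the two
determinants any prescribed values. By (E) we may thus assume that
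$\calV_0=\calU$ and $\calV_\delta=\calW$. This gives one $f$ with the
required property, which is an open condition.
\end{proof}

\begin{lemma}
\label{lem:det}
There is a theta function $\tilde c(\xi)$ of order $\delta$ for $\Lambda$,
with values in $Z_r$, such that
\begin{equation}
 \det L^F(\xi)=\prod_{i=0}^{N-1}\tilde c(\xi+i\sigma).
\label{average}
\end{equation}
\end{lemma}

\begin{proof}
Write $\Nm c(\xi)=\prod_{i=0}^{N-1}c(\xi+i\sigma)$. Let $M$ be a simple
$Q$-module. It is finite dimensional and $Z$ acts on it by scalars. We
claim that, on $M$,
\begin{equation}
 \Nm c(\xi)\ne0\quad\Longrightarrow\quad\det L^F(\xi)\ne0.
\label{zeros}
\end{equation}
The contractions of $w_W$ in its last $r-1$ factors span $W$, because
their span is non-zero and stable under $\gamma_W,\beta_W$. Contracting
\eqref{qdet}, we see that $L(\xi):U\otimes M\to W\otimes M$ is surjective,
hence bijective, when $c(\xi)\ne0$ on $M$. So if $\Nm c(\xi)\ne0$, then
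$L^{(N)}(\xi)$ is bijective on $U^{\otimes N}\otimes M$. The induced map
$Q^U_N\otimes M\to Q^W_N\otimes M$ is surjective between spaces of equal
dimension. Its restriction to $F^U\otimes M$ is therefore injective. This
proves \eqref{zeros}.

Assume first that $c$ is not identically zero. At a general point of
$\Spec Z$, the function $\det L^F$ has $N\delta$ simple zeros modulo
$\Lambda$, by Lemma~\ref{lem:simple}. They are zeros of $\Nm c$, which has
$N\delta$ zeros in all. The quotient of the two functions is entire, has
no zeros and has constant multipliers, so it is an exponential. The
multipliers determine the exponent. Hence
\begin{equation}
 \Nm c(\xi)=\varphi\,\e(\kappa\xi)\det L^F(\xi),
\label{proportional}
\end{equation}
where $\varphi\in\operatorname{Frac}Z$ has degree zero. We have
$\kappa\in\frac1r\Z$, since $L$ has period $r$.

We show that $\varphi$ is constant. The span of the polynomials
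$\det L^F(\xi)$, of degree $r$ in $F$, is stable under $\gamma,\beta$.
Hence the product of their distinct common irreducible factors is an
eigenvector of both operators. As the commutator acts on $F$ by
$\e(kN/n)$, the degree of this product in $F$ is divisible by $n$.

If $\delta\ge2$, then $r<n$ and there is no common factor. So $\varphi$ is
regular outside a set of codimension at least two in the normal variety
$\Spec Z$. Being of degree zero, it is constant. If $\delta=1$, then
$r=n$. In this case $\det L^F(\xi)$ is a theta function times a fixed
polynomial $\Delta_F$, which is square-free by the preceding paragraph.
Also $c(\xi)$ is a theta function times some $c_1\in Z_n$. By \eqref{HZ},
$c_1^N$ is a polynomial of degree $n$ in $F$. By \eqref{zeros} it vanishes
wherever $\Delta_F$ does. So it is a constant multiple of $\Delta_F$.

Now let $\eta$ vary, with $\tau$ fixed. All our constructions can be made
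holomorphically in $\eta$. The element $L^{(r)}(\xi)w_U$ is holomorphic
even at $p=0$. To see this, identify $\calS$ with the space of the $s_0$
in \eqref{fourier}, and obtain $w_U$ from a fixed vector by the operator
$J_r^{-1}$ for $U$, whose nome is $p^\delta$. At $p=0$ we have
$L(\xi)=L_0+\e(\xi/r)L_1$. In suitable bases $L_0$ is a diagonal matrix
whose diagonal entries are some of the $x_i$. Monomials are non-zero in
$Q^\trig$, so $L_0\cdots L_0w_U\ne0$. Thus $c$ vanishes identically at
most for a discrete set of $\eta$.

It follows that one value of $\kappa$ occurs in \eqref{proportional} for
uncountably many $\eta$. By analyticity, $\Nm c(\xi)$ and
$\e(\kappa\xi)\det L^F(\xi)$ are linearly dependent over $\C$ for all
$\eta$. Given $\eta_0$, divide $c$ by the largest possible power of
$\eta-\eta_0$ and set $\eta=\eta_0$. The result is a non-zero theta
function of order $\delta$ with central values, and the linear dependence
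persists. Its norm is non-zero since $Z$ is a domain, and $\det L^F\ne0$
by Lemma~\ref{lem:simple}. Multiplying it by $\e(-\kappa\xi/N)$ and by a
constant, we obtain $\tilde c$.
\end{proof}

Let $\calN$ be the line bundle given by the multipliers of $\tilde c$. Put
$\Theta=H^0(E,\calN)$ and $\Theta'=H^0(E',\det\calW\otimes\det\calU^{-1})$.
By \eqref{average}, the norm of $\calN$ is
$\det\calW\otimes\det\calU^{-1}$, and the product of translates is the
norm map $\Nm:\Theta\to\Theta'$. Equations \eqref{SpecF} and
\eqref{average} give a graded homomorphism
\[
 Z':=\C[F]\otimes_{\calO(\Theta')}\calO(\Theta)\longrightarrow Z,
\]
where $\calO(\cdot)$ denotes the ring of polynomial functions. The scheme
in the theorem is $\Spec Z'$. The map $\Nm$ is homogeneous of degree $N$
and vanishes only at $0$, so $\calO(\Theta)$ is finite and free over
$\calO(\Theta')$. Hence $Z'$ is finite and free over $\C[F]$, with Hilbert
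series \eqref{HZ}. It remains to show that $Z'$ is a domain. Indeed, the
kernel meets $\C[F]$ trivially and will then be zero.

Let $D'=x_1+\dots+x_\delta$ be a reduced divisor in $\Proj(\Theta')$. By
(E), the maps $f$ whose determinant has divisor $D'$, taken up to scalars,
correspond to the choices of hyperplanes in the fibres $\calW|_{x_i}$ for
which the modification of $\calW$ is stable. Consider the pairs
$([f],[c])$ such that $\det f$ and $\Nm c$ have the same reduced divisor.
They form an open subset $X$ of a $(\Proj^{r-1})^\delta$-bundle over an
open subset of $\Proj(\Theta)$. By Lemma~\ref{lem:simple}, $X$ is not
empty. So $X$ is irreducible, and $\det:\Hom(\calU,\calW)\to\Theta'$ is
dominant.

The points of $\Spec Z'$ over a point of $X$ are the solutions of an
equation $a^r=\text{const}\cdot b^N$ in $(\C^\times)^2$. They form a
single orbit of the grading action of $\C^\times$, because $\gcd(r,N)=1$.
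Hence the open subset of $\Spec Z'$ over $X$ is irreducible. It is dense,
since $Z'$ is free over $\C[F]$. Finally, $\Nm$ is generically \'etale and
$\det$ is dominant. So $Z'$ is generically \'etale and free over $\C[F]$,
and hence reduced. Theorem~\ref{thm:centre} is proved.
\end{proof}

\section{Example (singular points and small $n$)}
\label{sec:example}

We keep the assumptions of \S\ref{sec:centre2}. By
Theorem~\ref{thm:general}, the simple modules of dimension less than
$N^{(n-\delta)/2}$ are those over the singular points $(f,c)$. A point is
smooth if and only if the images of $d(\det)_f$ and $d(\Nm)_c$ together
span $\Theta'$. Since $d(\Nm)_0=0$, the point $(f,0)$ is smooth exactly
when $\det$ is a submersion at $f$. The other points are described as
follows.

\begin{lemma}
\label{lem:sing}
A point $(f,c)$ with $c\ne0$ is singular if and only if there is
$x\in E'$ such that $f(x)$ has corank at least two and $c$ vanishes at two
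distinct points over $x$.
\end{lemma}

\begin{proof}
Let $D=\sum\mu_yy$ be the divisor of $c$, and let $D'=\sum\mu_xx$ be its
image in $E'$. Divide by $\det f$ to identify $\Theta'$ with
$H^0(\calO(D'))$. The two differentials become
\[
 c'\mapsto\Tr_{E/E'}(c'/c),\qquad f'\mapsto\tr(f^{-1}f').
\]
Put $D_1=\sum_x(\max_{y\mapsto x}\mu_y)x$ and $D_2=\sum_x\lambda_xx$,
where $\lambda_x$ is the order of the pole of $f^{-1}$ at $x$.

The only constraint on the polar parts of $c'/c$ along $D$ is that their
residues sum to zero. Likewise, the only global constraint on the polar
parts of $f^{-1}f'$ is that the residues of their traces sum to zero,
because $H^1(\mathcal{E}nd\,\calU)=\C$. Both images contain the constants.
They are therefore $H^0(\calO(D_1))$ and $H^0(\calO(D_2))$. As $D_1$ and
$D_2$ have the same non-empty support, the sum of these spaces is
$H^0(\calO(\max(D_1,D_2)))$.

Thus the point is smooth if and only if, for every $x$ in $D'$, we have
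$\max_{y\mapsto x}\mu_y=\mu_x$ or $\lambda_x=\mu_x$. The first condition
says that $c$ has only one zero over $x$. By the Smith normal form, the
second says that $f(x)$ has corank one.
\end{proof}

If $\delta=1$, then
\[
 Z=\C[z_0,\dots,z_{n-1},c]/(c^N-\Delta_F(z)),
\]
where $\Delta_F$ is the determinant of an $n\times n$ matrix of linear
forms. The PI degree is $N^{(n-1)/2}$. For $n=3$ this is the relation
found in \cite{AST,ST}. The case $\delta=1$ includes all Sklyanin algebras
with $n$ odd.

For $(n,k)=(4,1)$ we have $\delta=r=2$. A map $f\ne0$ with $f(x)=0$ is an
isomorphism $\calU(x)\cong\calW$, and there are four such points $x$. Over
each of them, $\calN$ has $(N-1)/2$ divisors $y+y'$ with $y\ne y'$.
Lemma~\ref{lem:sing} therefore gives $2(N-1)$ curves of singular points,
each isomorphic to $a^2=b^N$. This agrees with \cite{WWY}.

\section{Summary and concluding remarks}
\label{sec:summary}

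The orbifold degeneration connects $Q_{n,k}(E,\tau)$, for $\tau$ of finite
order, with the skew polynomial ring \eqref{Qtrig}. The centre is flat in
this family. This gave the PI degree and the Azumaya locus in
Theorem~\ref{thm:general}. For order prime to $n$,
Theorem~\ref{thm:centre} identified the spectrum of the centre with the
fibre product of a determinant map on $E/\Z\tau$ and the norm map from
$E$.

The following questions are not settled here.
\begin{itemize}
\item When $\gcd(N,n)>1$ we have no presentation of the centre. The
 computation in \S\ref{sec:centre1} suggests that $Z^F$ and $Z_r$ always
 generate it. The proof in \S\ref{sec:centre2} does not apply, because $F$
 need be neither central nor irreducible under $\gamma,\beta$.
\item We have not found the number and the dimensions of the simple
 modules over a singular point. In view of Lemma~\ref{lem:sing}, for
 $c\ne0$ one expects them to depend on the elementary divisors of $f$ and
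 on the positions of the zeros of $c$ in their $\tau$-orbits.
\item Varying $\tau$ gives a Poisson bracket on $Z$. By analogy with the
 conjecture in \cite{DKP}, is the dimension of a simple module over a
 symplectic leaf of dimension $2s$ divisible by $N^s$ when $N$ is prime to
 $n$?
\end{itemize}

\end{document}
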